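\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Pseudo-Anosov homeomorphisms without fixed points of negative index: existence in every stratum, and counting.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Los found, in one stratum of genus 3, infinitely many pseudo-Anosov homeomorphisms with orientable foliations and no fixed point of negative index. We construct such sequences in every connected component of every stratum of Abelian differentials in genus at least 2. Their only fixed points are the unavoidable ones, namely the zeros whose order is not repeated. We also show that, in a component of dimension $h$, the number of such homeomorphisms of entropy at most $L$ is at most $e^{(h-2)L}$ up to a polynomial factor. The exponent $h-2$ is attained in every genus.

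\medskip
{\em 2020 Mathematics Subject Classification.} {\footnotesize Primary: 37E30. Secondary: 32G15, 37C25, 37C35.}

{\em Key words and phrases.} {\footnotesize Pseudo-Anosov homeomorphisms, fixed points, Rauzy-Veech induction, strata, veering triangulations.}

\section{Introduction}

Can a pseudo-Anosov homeomorphism with orientable foliations avoid fixed points of negative index? This question, which comes from A.~Avila and P.~Hubert, is the starting point of [Lo]. An example appears in the work of Arnoux and Yoccoz [AY], and Los [Lo] found an infinite sequence in the stratum $\HH(2,2)$. Here we ask which strata contain such homeomorphisms, and how many there are.

A pseudo-Anosov homeomorphism is {\em positive} if it is affine on a translation surface, with derivative $\mathrm{diag}(\lambda,\lambda^{-1})$ and dilatation $\lambda>1$. It {\em belongs} to the stratum component containing that surface. Its fixed points of negative index are the regular fixed points and the zeros with a fixed separatrix. We call it {\em exceptional} if it has none. (When the orientations of the foliations are reversed, every fixed point has index $+1$, so there is no question in that case.) A loop of the classical Rauzy-Veech induction [Ve] always fixes a separatrix. Exceptional homeomorphisms are therefore missed by this induction, even if a regular point is marked.

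After [Lo], Lanneau [La] gave an infinite sequence in genus 2. Aougab, Futer and Taylor [AFT, Proposition 1.2] obtained fixed point free sequences in all sufficiently large genera, without prescribing the stratum. Boissy and Lanneau [BL] recently developed an induction on several intervals that produces all positive pseudo-Anosov homeomorphisms. Our first result settles the existence problem.

\begin{theorem}\label{main}
Let $\C$ be a connected component of a stratum $\HH(k_1,\dots,k_n)$ of genus $g\ge2$, with all $k_i\geq1$. Then $\C$ contains exceptional pseudo-Anosov homeomorphisms $f_1,f_2,\dots$ with strictly increasing dilatations $\lambda(f_m)=O(\sqrt m)$, whose fixed points are exactly the zeros whose order occurs only once among $k_1,\dots,k_n$.
\end{theorem}

A zero with unrepeated order is fixed by every affine homeomorphism, so this set of fixed points cannot be smaller. In particular, {\em $\C$ contains a fixed point free positive pseudo-Anosov homeomorphism if and only if each order occurs at least twice, and it then contains infinitely many.}

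Los also raised the issue of counting. Put $h=2g+n-1$. The number of closed Teichm\"uller geodesics of length at most $L$ in $\C$ is asymptotic to $e^{hL}/hL$ [EMR]. Let $N(\C,L)$ be the number of conjugacy classes of exceptional homeomorphisms in $\C$ with $\log\lambda\le L$.

\begin{theorem}\label{count}
For every component $\C$ there are constants $c,C>0$ such that, for large $L$,
$$c\,e^{2L}\le N(\C,L)\le L^{C}e^{(h-2)L}.$$
The upper bound holds for all positive pseudo-Anosov homeomorphisms without regular fixed points. For $\C=\HH^{hyp}(2g-2)$ and every $g\ge2$,
$$N(\C,L)\ge c\,L^{-2}e^{(h-2)L}.$$
\end{theorem}

Thus the exceptional homeomorphisms are always exponentially numerous and exponentially rare, and the exponent $h-2$ cannot be lowered in any genus. We do not determine the exact growth rate in the other components.

Several ideas are borrowed. Twisting along a curve disjoint from its image is the mechanism of [Lo] and [AFT]. Invariant cones are used as in [Ve], [Pe] and [DU]. The fact that a veering edge crossing its image produces a fixed point is the Fundamental Lemma of [AFT]. The upper bound also uses arguments in the spirit of Kerckhoff's distortion estimate [Ke] and of the complete Rauzy paths of [MMY]. That $j$ independent short saddle connections should lower the exponent by $j$ is a theme of [EMR], whose estimates we do not need.

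Section 2 gives criteria for a map to be pseudo-Anosov and exceptional, and section 3 applies them to a shear composed with twists. Theorem \ref{main} is proved in section 4; it implies the bound $N(\C,L)\geq ce^{2L}$. The two other bounds are proved in sections 5 and 6.

\section{Monotone maps and dynamics.}

\subsection{Monotone maps.}

Let $X$ be a translation surface with set of zeros $\Sigma$ and flat coordinates $x,y$. A {\em PL form} is a closed 1-form with constant coefficients on each triangle of some finite straight triangulation. We define two open convex cones in $H^1(X,\Sigma;\R)$. The cone $P=P(X)$ consists of the classes of PL forms $a\,dx+b\,dy$ with $a,b>0$ everywhere. The cone $Q=Q(X)$ consists of the classes of those with $a<0<b$ everywhere.

Let $\alpha,\beta$ be such forms, representing $\xi\in P$ and $\eta\in Q$. Then $\alpha\wedge\beta>0$, so $\alpha+i\beta$ is a translation structure. The segment joining it to $dx+i\,dy$ shows that it has the same cone angles as $X$ and lies in the same component. Two choices of $(\alpha,\beta)$ are joined by a segment along which the periods are constant. Since periods are local coordinates, they define the same structure up to isotopy relative to $\Sigma$. We denote it by $\Phi_X(\xi,\eta)$, and its area by $\langle\xi,\eta\rangle$.

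A piecewise affine, orientation preserving homeomorphism $\varphi:X\to X'$ sending zeros to zeros is {\em monotone} if its derivative has nonnegative entries. Write $\varphi_*=(\varphi^{-1})^*$ on cohomology. Then $\varphi^*P(X')\subset P(X)$ and $\varphi_*Q(X)\subset Q(X')$. Pulling back forms gives
\begin{equation}\label{nat}
\varphi^*\,\Phi_{X'}(\xi,\varphi_*\eta)=\Phi_X(\varphi^*\xi,\eta)\qquad(\xi\in P(X'),\ \eta\in Q(X)).
\end{equation}
Note that the reflection $x\mapsto-x$ exchanges $P$ and $Q$, and exchanges monotone maps with inverses of monotone maps.

\begin{lemma}\label{closing}
Let $\varphi:X\to X$ be monotone. Suppose that $\varphi^*\xi=\lambda\xi$ with $\xi\in P$ and $\lambda>1$, and that $\varphi_*\eta=\mu\eta$ with $\eta\in Q$. Then $\mu=\lambda$, and $\varphi$ is isotopic relative to $\Sigma$ to a positive pseudo-Anosov homeomorphism of $\Phi_X(\xi,\eta)$ with dilatation $\lambda$.
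\end{lemma}

{\em Proof.} By (\ref{nat}), $\varphi$ is isotopic to an isomorphism from $\Phi_X(\lambda\xi,\eta)$ to $\Phi_X(\xi,\mu\eta)$. Comparing areas gives $\mu=\lambda$. $\square$

\subsection{Fixed points.}

\begin{lemma}\label{trace}
A positive pseudo-Anosov homeomorphism is exceptional if and only if its trace on $H_1(X,\Sigma)$ equals $1$.
\end{lemma}

{\em Proof.} A regular fixed point has index $-1$. A fixed zero with $p$ fixed horizontal separatrices has index $1-p$. If $r$ zeros are fixed, the trace on $H_1(X,\Sigma)$ exceeds the trace on $H_1(X)$ by $r-1$. By the Lefschetz formula, the trace on $H_1(X,\Sigma)$ is therefore $1$ plus the number of regular fixed points plus the number of fixed horizontal separatrices. $\square$

\section{Shears and twists.}

In sections 3 and 4 the surface $X$ is a union of horizontal cylinders, and an {\em edge} is a horizontal saddle connection, oriented to the right. We consider a homeomorphism $\sigma$ and a subsurface $Y$ with the following properties.

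(S1) On each horizontal cylinder, $\sigma$ is affine with derivative $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ for some $s>0$. No edge is mapped to itself.

(S2) $Y$ is a finite union of closed vertical cylinders with disjoint interiors. The set $\sigma(Y)$ misses the interior of $Y$, and the $\sigma$-orbit of every edge meets this interior.

Some power of $\sigma$ is then a product of nontrivial twists in all the horizontal cylinders. Let $c_i$ be the cores of the cylinders of $Y$, oriented upwards. Let $\gamma_i\in\overline P$ be the class of the form equal to $dx/\mathrm{width}$ on the $i$-th cylinder and to $0$ elsewhere. Let $D$ be the product of the affine Dehn twists in these cylinders, with the sign that makes it monotone. Thus
$$D^*\xi=\xi+\sum_i\xi(c_i)\gamma_i .$$

\begin{proposition}\label{engine}
Let $\Psi:X\to X$ be monotone and equal to the identity outside $Y$. Assume that $\Psi^*\xi-D^*\xi\in\overline P$ for all $\xi\in\overline P$, and that $\Psi_*\eta-D_*\eta\in\overline Q$ for all $\eta\in\overline Q$.

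Then $\sigma\Psi$ satisfies the hypotheses of Lemma \ref{closing}, and the resulting pseudo-Anosov homeomorphism is exceptional. Its dilatation satisfies $\lambda^2=O(\|\Psi\|)$, where $\|\Psi\|$ is the norm of the action on $H_1(X,\Sigma)$.

This applies to $\Psi=D^m$, $m\geq1$. In that case the dilatations increase strictly with $m$ and are $O(\sqrt m)$.
\end{proposition}

{\em Proof.} Write $\xi\ge\xi'$ when $\xi-\xi'\in\overline P$. Elements of $\overline P$ are nonnegative on the edges and on the upward saddle connections of positive slope. These span the homology, so $\overline P$ contains no line. The Perron-Frobenius theorem gives a nonzero $\xi\in\overline P$ with $(\sigma\Psi)^*\xi=\lambda\xi$. Hence $\lambda\xi\ge\sigma^*\xi+\sum\xi(\sigma c_i)\gamma_i$, and for all $m\ge0$,
\begin{equation}\label{dom}
\lambda^m\xi\ge(\sigma^m)^*\xi,\qquad \lambda^{m+1}\xi\ge\xi(\sigma c_i)\,(\sigma^m)^*\gamma_i .
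\end{equation}

Call a horizontal cylinder {\em charged} if $\xi$ is positive on its core. By the first inequality, this property is $\sigma$-invariant. If $c_i$ crosses a charged cylinder, then $\xi(\sigma^mc_i)$ is unbounded, so $\xi(\sigma c_i)>0$ and $\lambda>1$. If $\xi(\sigma c_i)>0$, the second inequality shows that $\xi$ is positive on each edge whose orbit meets $c_i$. By (S2), $\xi$ is thus positive on all the boundary edges of a charged cylinder, and the neighboring cylinders are charged too.

Suppose that no cylinder is charged. Then $\xi$ vanishes on the edges, hence on the $\sigma c_i$, hence on all $\sigma^mc_i$ with $m\ge1$. These curves cross every cylinder. On the upward saddle connections crossing a given cylinder, $\xi$ takes a single nonnegative value, which must then be zero. This gives $\xi=0$, a contradiction.

So $\lambda>1$ and $\xi$ is positive on all edges. Triangulating each cylinder by crossing saddle connections, we represent $\xi$ by a PL form $a\,dx+b\,dy$ with $a>0$. For large $m$ its pull-back by $\sigma^m$ has both coefficients positive. By (\ref{dom}), $\xi\in P$. After reflection, the same argument applies to $\sigma^{-1}\Psi^{-1}$ and gives an eigenvector $\eta_1\in Q$ of $\Psi_*\sigma_*$. Then $\sigma_*\eta_1\in Q$ is an eigenvector of $(\sigma\Psi)_*$, and Lemma \ref{closing} applies.

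To compute the trace of $\sigma$ on $H_1(X,\Sigma)$, use the cell structure formed by the edges, one crossing arc per cylinder, and the cylinders. The edges span an invariant subspace of trace $0$. The crossing arcs, taken modulo edges, are permuted like the cylinders. So the trace on $H_1$ equals the trace on $H_2$, which is $1$.

Now write $\Psi=1+U$ on $H_1(X,\Sigma)$. The image of $U$ is carried by $Y$, and $\Psi$ is the identity on $\sigma(Y)$. Hence $U\sigma U=0$. Thus $\sigma U$ is nilpotent, $\sigma\Psi$ has trace $1$, and Lemma \ref{trace} applies. Moreover $(\sigma\Psi)^2=\sigma^2+\sigma U\sigma+\sigma^2U$, which gives the bound on $\lambda^2$.

Finally let $\lambda_m,\xi_m,\eta_m$ be the data for $\Psi=D^m$. Pairing $(\sigma D^{m+1})^*\xi_m$ with $\eta_{m+1}$ gives
$$(\lambda_{m+1}-\lambda_m)\langle\xi_m,\eta_{m+1}\rangle=\sum_i\xi_m(\sigma c_i)\,\eta_{m+1}(c_i)>0.\quad\square$$

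\section{Construction of examples.}

\subsection{A preliminary example.}

Take a cylinder made of three unit squares, with bottom edges $e_0,e_1,e_2$ and top edges $e_0,e_2,e_1$. This is a surface of $\HH(2)$. Let $\sigma$ move the bottom by one unit and the top by two units, and let $Y$ be the first square. Conditions (S1) and (S2) hold. The maps $\sigma D^m$ give exceptional homeomorphisms with characteristic polynomials $t^4-t^3-mt^2-t+1$.

The general construction stacks several such cylinders. The key point is that the two rotation numbers of each cylinder, here $1/3$ and $2/3$, lie in increasing order strictly between $0$ and $1$.

\subsection{Links and chains.}

A {\em diagram} $\Lambda$ is an ordering of the letters $1,\dots,j$ that begins with $1$. It defines a one-cylinder surface $X(\Lambda)$ whose bottom edges are in the natural order and whose top edges are in the order $\Lambda$. Some vertices of $X(\Lambda)$ may be regular points. Every component of every stratum contains such a surface [Zo]. For odd $j$, let $\Lambda_j=(1,j,j-1,\dots,2)$. The surface $X(\Lambda_j)$ has a single vertex, of order $j-1$.

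Let $d\geq2$, and let $0<u,u'<d$ be prime to $d$. The {\em link} $\Gamma(d;u,u';\Lambda)$ has edges $(e,i)$, for $e\in\Z/d$ and $1\le i\le j$. The edges with a given $e$ form a {\em packet} of length $1/d$. Seen from above, the edges form an {\em upper circle}, on which the packet $e$ is in position $ue$ and has its letters in the natural order. Seen from below, they form a {\em lower circle}, on which the packet $e$ is in position $u'e$ and has its letters in the order $\Lambda$. The symmetry $e\mapsto e+1$ rotates these circles by
$$\theta=u/d\qquad\text{and}\qquad\theta'=u'/d .$$
We omit $\Lambda$ when $j=1$. The link is {\em steep} if $\theta<1/2<\theta'$.

Let $s_+$ and $s_-$ send an edge to the next one on the upper and on the lower circle. The zeros of order $k$ correspond to the cycles of $s_-^{-1}s_+$ of length $k+1$. This permutation changes the packet only at the letter $j$, where it adds $u^{-1}-u'^{-1}$. Put $m=\gcd(u'-u,d)$. We conclude that:

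$\bullet$ the vertex of $X(\Lambda)$ at the left end of the letter $1$, of order $k$ say, gives $m$ vertices of order $(k+1)d/m-1$;

$\bullet$ every other vertex gives $d$ vertices of its own order.

\noindent Each of these families is permuted cyclically by the symmetry. In particular we have the following steep links.
\begin{center}
\begin{tabular}{ll}
$\Gamma(k+1;1,k)$ & one zero of even order $k$,\\
$\Gamma(2k+2;1,2k+1)$ & two zeros of any order $k$,\\
$\Gamma(3k+3;1,3k+1)$ & three zeros of even order $k$.
\end{tabular}
\end{center}

Two further kinds of links are needed.

{\em Double links.} Let $k$ be odd, $m\in\{1,3\}$ and $d=m(k+1)$. Put $v=-2$ if $m=1$ and $v=2$ if $m=3$. A {\em lower half} has edges $e\in\Z/d$, with $s_-(e)=e-1$ and $s_+(e)=e+v$. An {\em upper half} has $s_+(e)=e+1$ and $s_-(e)=e-v$. Each half has $m$ zeros of order $k$, permuted cyclically by $e\mapsto e+1$.

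A lower half has two upper circles, formed by the even and by the odd edges, and an upper half has two such lower circles. Given a lower half and an upper half, with parameters $d$ and $\tilde d$, we join their even circles by a cylinder of circumference $1/2$, and likewise their odd circles. The symmetry exchanges these two cylinders. The resulting link has $\theta'=1-1/d$ and $\theta=1/\tilde d$. It is steep unless one half consists of a single simple zero, in which case the corresponding rotation is $1/2$.

{\em The link $\Gamma_8$.} It has edges $\alpha_e,\beta_e,\delta_e$, for $e\in\Z/3$. Its lower circle is $\alpha_0\alpha_2\alpha_1$ and its upper circle is $\beta_0\beta_1\beta_2$. It contains an inner cylinder with bottom $\alpha_0\delta_0\alpha_1\delta_1\alpha_2\delta_2$ and top $\beta_0\delta_0\beta_2\delta_2\beta_1\delta_1$. Here $s_-^{-1}s_+$ is $\alpha_e\mapsto\beta_e\mapsto\delta_{e+2}\mapsto\alpha_{e+1}$, so there is one zero, of order $8$. We have $\theta=1/3$ and $\theta'=2/3$. The bottom and the top of the inner cylinder also rotate by $1/3$ and $2/3$.

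A {\em chain} is a cyclic sequence of links in which the upper circle of each link is joined by a cylinder to the lower circle of the next. It is {\em admissible} if $\theta$ for each link is smaller than $\theta'$ for the next, and no vertex is regular. The chain with the single link $\Gamma$ is denoted by $X(\Gamma)$.

\begin{lemma}\label{chain}
An admissible chain can be realized by a surface carrying $\sigma$ and $Y$ that satisfy (S1) and (S2), with $\sigma$ extending the symmetries of the links.
\end{lemma}

{\em Proof.} On an invariant cylinder, let $\sigma$ be the shear moving the bottom and the top by their rotation numbers, taken in $(0,1)$. On the exchanged cylinders of a double link, take any positive shear extending the symmetry. Then (S1) holds.

Choose all lengths rational, and $w>0$ smaller than all the numbers $1/d$. Give the letters $2,\dots,j$ of each packet a total length less than $w$. Place each link so that its packet $0$ ends at the abscissa $w$ on both sides; in $\Gamma_8$ this refers to $\alpha_0$ and $\beta_0$. Let $Y$ be the vertical band over $[0,w]$. In a double link it passes through the even cylinder. In $\Gamma_8$, take the edges $\delta_e$ short and add to $Y$ the vertical cylinder through $\delta_0$.

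The band is invariant under the vertical flow. By rationality it is a union of cylinders, and it meets every orbit of edges. In a cylinder with rotations $\theta<\theta'$, the set $\sigma(Y)$ joins $[\theta,\theta+w]$ to $[\theta',\theta'+w]$. It misses $Y$ because $w<\theta<\theta'<1-w$. The inner cylinder of $\Gamma_8$ is treated in the same way. In a double link, $\sigma(Y)$ lies in the odd cylinder. $\square$

By Proposition \ref{engine}, Theorem \ref{main} holds for $\C$ as soon as $\C$ contains an admissible chain whose symmetry moves every zero of repeated order.

There is a second way to conclude. A chain repeated $r\ge2$ times is a cyclic cover of the original admissible chain. The map $\sigma$ has a lift sending each link to its next copy, and $D^r$ has a lift fixing the zeros. So the pseudo-Anosov homeomorphism isotopic to $\sigma D^{rm}$ has a lift fixing no zero. This lift has no regular fixed point either, and it has the same dilatation. Hence {\em Theorem \ref{main} also holds for the component of a repeated admissible chain.}

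\subsection{Connected components.}

We recall the classification of Kontsevich and Zorich [KZ]. Each of $\HH(2g-2)$ and $\HH(g-1,g-1)$ has one hyperelliptic component, which is the whole stratum if $g=2$. For $g\geq3$, the non-hyperelliptic components are as follows. A stratum with an odd order has exactly one. A stratum with even orders has one of even and one of odd spin parity, except that $\HH(4)$ and $\HH(2,2)$ only have the odd one. The hyperelliptic components of $\HH(4)$ and $\HH(2,2)$ are even, and those of $\HH(8)$ and $\HH(4,4)$ are odd.

A one-cylinder surface lies in a hyperelliptic component if and only if its top is, cyclically, the reverse of its bottom. Indeed, the involution has two fixed points in the cylinder, and it needs the midpoints of all the edges to reach $2g+2$ fixed points. For $X(\Gamma(d;u,u';\Lambda))$, such a reversal happens only if $j=1$ and $u'=d-u$.

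When all orders are even, the parity is the Arf invariant of a quadratic form $q$ on $H_1(X;\Z/2)$, see [Jo], [KZ]. This form equals $1$ on horizontal cores and on simple curves transverse to the horizontal foliation. Put $\varepsilon=1+\mathrm{Arf}(q)\in\Z/2$, so that $\varepsilon=1$ means even.

For a one-cylinder surface and a set $S$ of edges, let $\mathrm{sgn}(S)$ be the sign of the permutation taking the bottom order of $S$ to its top order. Put
$$G=\sum_{|S|\text{ odd}}\mathrm{sgn}(S).$$

\begin{lemma}\label{parity}
Assume that all orders are even.

(i) The value of $\varepsilon$ on a chain is the sum of the values $\varepsilon(X(\Gamma))$ over its links.

(ii) A one-cylinder surface of genus $g$ with $n$ vertices has $G=(-1)^\varepsilon2^{g+n-2}$.

(iii) If $p$ is an odd prime dividing $d$, then
$$G(\Gamma(d;u,u';\Lambda))\equiv\Big(\frac{uu'}{p}\Big)\,G(\Gamma(d/p;u,u';\Lambda))\pmod p .$$
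On the right, $u$ and $u'$ are reduced modulo $d/p$, and the link means $\Lambda$ if $d=p$.

(iv) The surface $X(\Gamma_8)$ has $\varepsilon=1$.
\end{lemma}

{\em Proof.} (i) The core of a joining cylinder and a transversal going once around the chain span a plane of Arf invariant $1$. Its orthogonal complement is the orthogonal sum of the corresponding complements in the surfaces $X(\Gamma)$.

(ii) A basis of $H_1(X\setminus\{\text{vertices}\};\Z/2)$ is given by the core $a$ and by the curves $b_e$ joining the two copies of each edge $e$. We have $a\cdot b_e=1$, and $b_e\cdot b_{e'}=1$ exactly when $e,e'$ form an inversion. Summing first over the coefficient of $a$ gives $\sum(-1)^q=-2G$. This sum also equals $(-1)^{\mathrm{Arf}(q)}2^{g+n-1}$.

(iii) For $|S|$ odd, $\mathrm{sgn}(S)$ depends only on the two cyclic orders. It is thus invariant under the subgroup of order $p$ of $\Z/d$, and modulo $p$ only the invariant sets count. Such a set is the preimage of an odd set $\bar S$ in the quotient link, with permutation $\pi$ say. List it lexicographically as $\Z/p\times\bar S$ on both circles. Its permutation is then $(z,e)\mapsto(u'u^{-1}z+z_e,\pi(e))$, for some constants $z_e$. By Zolotarev's lemma, the sign is $\big(\frac{uu'}p\big)\mathrm{sgn}(\bar S)$.

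(iv) We have $\sum(-1)^q=\pm32$. Group the classes according to the set $S$ of edges that they cross an odd number of times. Each group is a coset of the span of the two cores. Its contribution is $4(-1)^q$ if it meets both cores oddly, and $0$ otherwise. Modulo $3$ only symmetric sets $S$ count, and the only one that contributes is $\{\alpha_e,\beta_e\}_{e}$. It is represented by three disjoint transversals, passing through $\alpha_e$ and $\beta_{-e}$, so $q=1$. The sum is therefore congruent to $-4$ modulo $3$, and equals $+32$. $\square$

\begin{lemma}\label{flex}
Let $k\ge2$ be even.

(a) If $k\ge4$, both values of $\varepsilon$ are taken by steep links with a single zero, of order $k$.

(b) The link $\Gamma(2;1,1;\Lambda_{k+1})$ has two exchanged zeros of order $k$ and $\varepsilon=0$. Some steep link has two exchanged zeros of order $k$ and $\varepsilon=1$.

(c) If $k\geq4$, each non-hyperelliptic component of $\HH(k)$ contains an admissible chain. So does the even non-hyperelliptic component of $\HH(k,k)$, with the zeros exchanged.
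\end{lemma}

{\em Proof.} For odd $j$, the link $\Gamma(2;1,1;\Lambda_j)$ consists of two copies of $\Lambda_j$ side by side. So $G=2G_0G_1$, where $G_0$ and $G_1$ are the sums of signs over the even and the odd subsets for $\Lambda_j$. The letter $1$ is in no inversion, so $G_0=G_1$. By (ii), $G=+2^j$. This proves the first half of (b).

Now write $k+1=pj$, where $p$ is the largest prime factor.

{\em Suppose $p\ge5$.} The links $\Gamma(p;1,u';\Lambda_j)$ and $\Gamma(2p;1,u';\Lambda_j)$, with $u'>1$, have respectively one and two zeros of order $k$. By (ii) and (iii), in each family $\varepsilon$ changes exactly when $\big(\frac{u'}p\big)$ changes. The steep links have $u'=p-t$ and $u'=p+2t$ respectively, with $1\le t\le(p-1)/2$. This range contains residues and non-residues, since otherwise it would be closed under multiplication. This proves (a) and (b).

For (c) any $u'>1$ is admissible, and we only have to avoid the case $j=1$, $u'\equiv-1$. If $p\ge7$, both symbols occur with $u'\not\equiv\pm1\pmod p$. If $k=4$, the choice $u'=3$ gives the parity opposite to the hyperelliptic one, which is the parity required.

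{\em Suppose $p=3$.} For $\Gamma(6;1,5;\Lambda_j)$ we have $G=\pm2^{3j}$ and $G\equiv-2^j\pmod3$. So $\varepsilon=1$, which settles the statements about two zeros.

For one zero and $j\ge9$, use $\Gamma(3;1,2;\Lambda)$, with $X(\Lambda)\in\HH(j-1)$ of either parity. For $j=3$, the link $\Gamma(3;1,2;\Lambda_3)$ has $G=\pm16$ and $G\equiv-2\pmod 3$, so $\varepsilon=0$. The link $\Gamma_8$ has $\varepsilon=1$. None of these surfaces is in a hyperelliptic component: the first ones are not reversals, and $X(\Gamma_8)$ has the other parity. $\square$

\subsection{Infinite sequences in every component.}

{\em Proof of Theorem \ref{main}.} Split the zeros of each repeated order into pairs and at most one triple. The unrepeated zeros remain single. The number of singles and triples of odd order is even, and we group them two by two into double links. For the other groups we use the three steep links listed in section 4.2. The result is the {\em standard chain}. It is admissible, because the rotation $1/2$ occurs at most once in it.

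{\em Hyperelliptic components.} Use $\Gamma(d;1,d-1)$ with $d=2g-1$ or $d=2g$. From now on $\C$ is not hyperelliptic.

{\em Strata with an odd order.} The standard chain suffices, except for $\HH(k,k)$ with $k\geq3$. In that case write $2k+2=dj$, with $d\ge4$ a power of $2$ and $j$ odd. Use $\Gamma(d;1,d-1;\Lambda_j)$ if $j>1$, and $\Gamma(d;1,3)$ if $j=1$.

{\em Strata with even orders.} There are four cases.

1. The stratum is $\HH(k)$ or $\HH(k,k)$. Lemma \ref{flex}(c) covers everything but $\HH^{odd}(k,k)$. For this component, repeat $\Gamma(k+1;1,k)$ twice, which gives $\varepsilon=0$. The surface is not in the hyperelliptic component. Indeed, an involution exchanging the two zeros preserves no edge, so it has at most four fixed points.

In the remaining cases there is no hyperelliptic component, and we must obtain both values of $\varepsilon$.

2. Some unrepeated order is at least $4$. Replace its link in the standard chain by either link of Lemma \ref{flex}(a).

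3. The standard chain contains a pair. Replace this link by either link of Lemma \ref{flex}(b). The chain remains admissible, since it has other links and they are all steep.

4. Otherwise there is a nonempty list $\kappa$ of distinct orders, each occurring three times, and possibly one unrepeated zero of order $2$.

If this zero is present, the orders in $\kappa$ are at least $4$, so $\HH(\kappa)$ has surfaces of both parities. Take a one-cylinder surface of either parity, mark a regular point on an edge, and let $\Lambda$ be the diagram whose letter $1$ starts at this point. By Lemma \ref{parity}, the links $\Gamma(3;1,2;\Lambda)$ give both parities in our stratum.

If this zero is absent and $\kappa\ne(2)$, Lemma \ref{flex}(a) gives admissible chains of both parities in $\HH(\kappa)$. Repeating them three times preserves $\varepsilon$.

There remains $\HH(2,2,2)$. Repeating $\Gamma(3;1,2)$ three times gives $\varepsilon=0$. The link $\Gamma(9;1,7)$ has $G=\pm32$ and $G\equiv G(\Gamma(3;1,1))=4\pmod3$, so it gives $\varepsilon=1$. $\square$

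\section{Counting: the upper bound.}

In this section, constants and the relations $\lesssim$, $\asymp$ depend only on the stratum. Triangulations have vertex set $\Sigma$, and $E=3(h-1)$ is their number of edges.

\subsection{Veering triangulations.}

Let $X$ have no horizontal or vertical saddle connection. Write $\wid(e)$ and $\hgt(e)$ for the width and the height of a saddle connection. A triangulation by saddle connections is {\em veering} if no triangle has three slopes of the same sign. Each triangle then has two {\em rungs}, whose slopes have the same sign, and one {\em odd side}. Its widest and its tallest sides are the rungs. We use the following standard facts; see [Ag], [Gu], [MT].

(V1) The edges of veering triangulations, called {\em veering edges}, are the diagonals of immersed rectangles with horizontal and vertical sides and no zero in the interior. Let $\hgt^+(e)$ be the height of the maximal vertical extension of the rectangle of $e$ with no zero in its interior.

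(V2) An edge $e$ that is widest in both adjacent triangles is {\em flippable}. The two triangles form a quadrilateral inscribed in a rectangle with no zero in its interior. The {\em flip} replaces $e$ by the other diagonal, whose height is $\hgt^+(e)=\hgt(e)+\hgt(a)+\hgt(b)$, where $a$ and $b$ are the two odd sides. We write $T\le T'$ if $T'$ is obtained from $T$ by flips. The widths in $T$ are then sums of widths in $T'$, and the heights in $T'$ are sums of heights in $T$.

(V3) When two veering edges cross, the rectangle of the taller one is strictly narrower and passes vertically through the rectangle of the other.

(V4) For each $t$, the veering edges with $\hgt(e)\le e^t<\hgt^+(e)$ form a triangulation $T(t)$. We have $T\le T(t)$ if and only if $\hgt\le e^t$ on $T$, and $T(t)\le T$ if and only if $\hgt^+>e^t$ on $T$. The minimum of $\hgt^+$ on a triangulation is attained at a flippable edge.

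\begin{lemma}\label{area}
A veering edge satisfies $\wid(e)\,(\hgt^+(e)-\hgt(e))\le2\,\mathrm{Area}(X)$.
\end{lemma}

{\em Proof.} Let $[0,w]\times[0,H]$ be the extended rectangle, with the ends of $e$ at $(0,p)$ and $(w,p')$. Suppose that it overlaps itself through a translation $(a,b)$ with $b\ge0$. There is no closed vertical leaf, so $a\neq0$, and by symmetry we may assume $a>0$. Neither copy has a zero in its interior, so $p+b\ge H$ and $p'\le b$. Thus $2b\ge H-\hgt(e)$. Hence a sub-rectangle of width $w$ and height $(H-\hgt(e))/2$ is embedded. $\square$

An {\em annulus} of $T$ is a closed cycle of triangles in which consecutive triangles share an edge that is a rung of both. Distinct annuli have no common triangle. Let $w_A$ and $c_A$ be the width and the height of the core of an annulus $A$. These are the sums of the widths and of the heights along either boundary component.

The boundary edges of $A$ are odd sides, so they are not flippable. The widest rung is flippable, and the heights of the rungs differ by at most $c_A$. A Dehn twist in $A$, in the direction of the flips, adds $c_A$ to the heights of the rungs and subtracts $w_A$ from their widths. It is a product of flips as long as these widths remain positive.

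\begin{lemma}\label{window}
For each $C_0$ there is $C$ such that, for all $t$ and $\nu\geq1$, at most $C\nu$ triangulations $T^*$ satisfy
$$T(t)\le T^*\le T(t+C_0)\qquad\text{and}\qquad\prod_{A\subset T^*}(1+e^t/c_A)\le\nu .$$
\end{lemma}

{\em Proof.} Consider flips leading from $T(t)$ to $T^*$. Every new edge has height in $(e^t,e^{t+C_0}]$. Call a flip {\em internal} if it replaces a rung of an annulus by an edge whose slope has the same sign. We first show that the number of other flips is bounded.

Call an edge {\em short} if its height is at most $e^t/4$, and call a flip {\em slow} if both its odd sides are short. A flip that is not slow raises the total height by more than $e^t/4$, so there are boundedly many of them.

A slow flip neither removes nor creates a short edge. It replaces two triangles with a short odd side. If it preserves the sign of the slope, the two new triangles again have a short odd side. If it changes the sign, their odd sides are not short. So only boundedly many slow flips change the sign.

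Between the flips counted so far, the triangles with a short odd side form fixed strips and annuli, and all flips occur inside them. A strip is a polygon, so it allows only boundedly many flips. This proves the claim.

An annulus persists until one of its rungs is flipped with a change of sign. Its internal flips commute with the flips outside it. So $T^*$ is determined by a bounded list of non-internal flips, together with the last triangulation of each annulus that appears. An annulus has boundedly many triangulations up to Dehn twists. If it is eventually destroyed, its last triangulation has a rung of width less than $2w_A$, which leaves boundedly many choices. If it survives in $T^*$, the bound on the heights leaves $O(1+e^t/c_A)$ choices. $\square$

\subsection{Persistent edges.}

Let $f$ be a positive pseudo-Anosov homeomorphism of $X$ without regular fixed points. Put $F=f^{-1}$ and $\ell=\log\lambda$, so that $F\,T(t)=T(t+\ell)$.

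{\em No veering edge $e$ crosses $Fe$} [AFT]. Otherwise, by (V3), $F$ would map the rectangle of $e$ strictly across itself, and would have a fixed point in its interior.

\begin{lemma}\label{persist}
There is a constant $B$, and there are times $0=t_0\le t_1\le\dots\le t_B=\ell$ depending on $f$, with the following property. Whenever $t_j<s<t<t_{j+1}$, the triangulations $T(s)$ and $T(t)$ have two common edges that are independent in $H_1(X,\Sigma;\R)$.
\end{lemma}

{\em Proof.} Order the flips by the height of the new edge, breaking ties periodically. Call a run of consecutive flips {\em complete} if the edges that it leaves unflipped span a subspace of dimension at most $1$. Cut the flips from $T(0)$ to $T(\ell)$ greedily into minimal complete runs, with a possibly incomplete remainder. It suffices to bound the number of these runs.

Suppose there are $(E+1)^{E+1}$ of them. Divide these into $E+1$ equal groups. If some group leaves more edges unflipped than the whole, pass to this group and repeat. This can happen at most $E$ times. We obtain a run $J$, divided into $E+1$ complete {\em parts}, such that $J$ and all its parts leave the same set $\mathcal{I}$ of edges unflipped.

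The edges of $\mathcal{I}$ are parallel, so each triangle has at most one side in $\mathcal{I}$. Let $W$ be a component of $X\setminus(\mathcal{I}\cup\Sigma)$. Let $e$ be an edge inside $W$ at the start of $J$. The edge $Fe$ belongs to a triangulation that comes no earlier than the end of $J$. We claim that $Fe$ misses $W$.

Suppose not, and undo the flips of $J$ one at a time. Whenever $Fe$ crosses an edge of the current triangulation, it is the taller of the two. Suppose that a flip is undone, and that $Fe$ crosses a side or the current diagonal of its quadrilateral. By (V2) and (V3), $Fe$ traverses the circumscribed rectangle from bottom to top. It therefore crosses the restored diagonal. The same conclusion holds if $Fe$ is the current diagonal.

Thus, after one part has been undone, $Fe$ crosses a side of some triangle of $W$, and the number of crossed edges inside $W$ never decreases. If some edge inside $W$ is not crossed, then by connectedness some uncrossed edge $e'$ inside $W$ shares a triangle with a crossed edge. This remains true until the flip that created $e'$ is undone, and the restored edge is then crossed. So each further part increases the number of crossed edges inside $W$, until all are crossed. At the start of $J$, the edge $Fe$ therefore crosses $e$. This contradiction proves the claim.

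If $\mathcal{I}$ is empty, the claim is absurd. Otherwise, fix $v\in\mathcal{I}$. Each component $W$ has a triangle with one side in $\mathcal{I}$ and two sides inside $W$. So $[v]$ is a combination of edges inside $W$. By the claim, $F[v]$ has zero intersection with every closed curve in $W$. This holds for all $W$, so by duality $F[v]$ lies in the span of $\mathcal{I}$, which is $\R[v]$. Then $v$ is horizontal or vertical, a contradiction. $\square$

\subsection{Proof of the upper bound.}

The heights in $T(0)$ lie in $[\lambda^{-E},1]$. Indeed, if $\hgt^+(e)>\lambda^E\hgt(e)$, the $E+1$ edges $e,F^{-1}e,\dots,F^{-E}e$ would belong to one triangulation.

We associate with $f$ the following {\em data}:

$\bullet$ the combinatorial type of $T(0)$, with the signs of both coordinates of its oriented edges;

$\bullet$ the integer parts of the logarithms of the heights in $T(0)$;

$\bullet$ the integer parts of the $t_j$.

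\noindent For $\ell\le L$ there are $O(L^{E+B})$ possible data. We fix the data and show that the number $N$ of corresponding conjugacy classes is $O(e^{(h-2)\ell})$. Here $\ell$ and the $t_j$ are known up to $1$.

{\em A probability space.} Fix a model $T$ of the given type. Fix a class $\eta$ of vertical periods having the prescribed signs and sizes, and vanishing on no nonzero integral homology class. For a triangulation $T'$ with prescribed signs, let $P_{T'}$ be the cone of horizontal periods having these signs.

Each $\xi\in P_T$ defines, together with $\eta$, a surface $X_\xi$ on which $T$ is veering. For almost every $\xi$, (V4) gives triangulations $T_\xi(t)$ of $X_\xi$. The area is the sum over the triangles of $\frac12(\wid(a)\hgt(b)+\wid(b)\hgt(a))$, where $a$ is a rung and $b$ is the odd side. In particular, changing the heights by bounded factors changes the area by a bounded factor. Let $\mu$ be the normalized Lebesgue measure on $\{\xi\in P_T:\mathrm{Area}(X_\xi)\le1\}$.

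Fix a large constant $C_1$. Let $\Omega$ be the event that, for each $j$ with $t_{j+1}-t_j>2C_1+1$, the triangulations $T_\xi(t_j+C_1)$ and $T_\xi(t_{j+1}-C_1)$ share two independent edges. We claim that
\begin{equation}\label{prob}
\mu(\Omega)\lesssim e^{-2\ell}.
\end{equation}

Put $s=t_j+C_1$ and $t=t_{j+1}-C_1$, and condition on $T_\xi(s)=T'$. This determines all the flips up to time $s$. The conditional law of $\xi$ is uniform on the convex set $K=P_{T'}\cap\{\mathrm{Area}\le1\}$.

Take two independent edges of $T'$, and complete them to a basis of edges, which we use as coordinates. All heights in $T'$ are at most $e^s$, so $K$ contains a ball of radius $\gtrsim e^{-s}$. The projection of the uniform law to the first two coordinates then has density $\lesssim e^{2s}$. Indeed, $K$ contains the half-sum of any fiber and of a transverse disc in this ball.

By Lemma \ref{area}, the two edges can survive until time $t$ only if their widths are $\lesssim e^{-t}$. This has conditional probability $\lesssim e^{-2(t-s)}$. Summing over pairs of edges and multiplying over $j$ gives (\ref{prob}).

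{\em Cones associated with $f$.} Put $\nu=\prod_{A\subset T}(1+1/c_A)$, computed in the model. It is comparable to the same product for $T(0)$, for every $f$ with the given data.

In an annulus $A$ of $T(0)$, the widest rung has $\hgt^+>1$. So all the rungs have height greater than $1-3c_A$. We can therefore undo up to $\lfloor1/(8c_A)\rfloor$ Dehn twists in $A$. If at least one is undone, the heights of the rungs stay above $1/2$. This gives $\gtrsim\nu$ multitwists $\gamma$ such that
$$T(-1)\le\gamma T(0)\le T(0),$$
and the heights in $\gamma T(0)$ are comparable to those of the model.

Identify $\gamma T(0)$ with $T$, and put $T^*=F\gamma T(0)$. This triangulation is obtained from $T$ by flips. Together with one of boundedly many isomorphisms $T\to T^*$, it determines the mapping class $\gamma^{-1}F\gamma$. These classes are distinct for distinct $\gamma$, since a pseudo-Anosov class commutes with no nontrivial multitwist. We thus obtain $\gtrsim\nu N$ distinct triangulations $T^*$. They have three properties.

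First, $\mu(P_{T^*})\asymp e^{-h\ell}$. Indeed, $F$ preserves Lebesgue measure on periods, and the heights in $T^*$ are comparable to $\lambda$ times those in $T$.

Second, $P_{T^*}\subset\Omega$ up to a null set. Let $\xi\in P_{T^*}$. By (V2), all the triangulations between $T$ and $T^*$ are veering on $X_\xi$, with heights comparable to their heights on $X$. The same comparison holds for $\hgt^+$ on flippable edges. By (V4), there is a constant $C$ such that
$$T_\xi(t-C)\le T(t)\le T_\xi(t+C)\qquad(0\le t\le\ell-1).$$
So Lemma \ref{persist} gives $\xi\in\Omega$, provided that $C_1$ is large enough.

Third, for the same reason $T_\xi(\ell-C)\le T^*\le T_\xi(\ell+C)$. The annuli of $T^*$ are those of $T$, with heights multiplied by about $e^\ell$. By Lemma \ref{window}, almost every $\xi$ lies in $\lesssim\nu$ of the cones $P_{T^*}$.

Together with (\ref{prob}), these properties give $\nu Ne^{-h\ell}\lesssim\nu e^{-2\ell}$. This proves the upper bound of Theorem \ref{count}. $\square$

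\section{Counting: the hyperelliptic component.}

We prove the last bound of Theorem \ref{count}. For $g=2$ it follows from Theorem \ref{main}, so let $d=g-1\ge2$.

Let $X\in\HH^{hyp}(2g-2)$ be a cylinder of $2g-1$ unit squares whose top is the reverse of its bottom. Align the two so that the first $d$ squares form a subsurface $Y$ whose top is glued to its bottom in reverse order. Let $\sigma$ move the bottom by $g-1$ units and the top by $g$ units. Then (S1) and (S2) hold.

The first and the last squares of $Y$ form a vertical cylinder of circumference $2$. Shearing it by one unit gives a monotone map $\psi:X\to X'$, and another unit shear gives $\psi':X'\to X$. In $Y'=\psi(Y)$, the two vertical boundary sides are opposite sides of one square $S_0$. The other squares of $Y'$ form horizontal cylinders contained in $Y'$.

We orient the sides of the squares to the right or upwards. All vertices are at the zero, so $P$ is the cone of classes that are positive on all sides. For $\xi\in\overline P$, let $M(\xi)$ be its maximum on the sides of $Y'$, and $m(\xi)$ its minimum on the {\em inner} sides, those not in $\partial Y'$. We use the same notation on $Y$.

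{\em A mixing map.} Consider the horizontal and the vertical cylinders contained in $Y'$. The union of their cores is connected. Every side of $Y'$ lies on the boundary of one of them, and every inner side crosses a core. Twisting in a cylinder adds the value of $\xi$ on the core to each side crossing it.

Let $\varphi_0$ be a high power of the product of the monotone horizontal and vertical multitwists in these cylinders. Then
\begin{equation}\label{mix}
m(\varphi_0^*\xi)\ge K_0M(\xi),\qquad M(\varphi_0^*\xi)\le K\,m(\varphi_0^*\xi)\qquad(\xi\in\overline P).
\end{equation}
Here $K_0$ is as large as we wish, and $K$ is an integer depending on $\varphi_0$. The same holds for $(\varphi_0)_*$ on $\overline Q$, with absolute values.

{\em Many monotone maps.} Consider the integral classes $\zeta$ on $Y'$ that vanish on the two boundary sides and take values in $[1,R]$ on the inner sides. There are $2d-1$ inner sides and at most $d-1$ independent relations. The sum of the classes dual to the above cores is positive on all inner sides. So there are $\gtrsim R^d$ classes $\zeta$ for large $R$.

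Replace $dx$ on $Y'$ by the PL form with periods $\zeta$ that is constant on the two triangles of each square. We obtain a surface $Y_\zeta$, with the same vertical boundary, and a monotone map $Y'\to Y_\zeta$ whose derivative is $O(R)$. There is also a monotone map $Y_\zeta\to Y'$. To get it, compose the inverse of the previous map with enough twists in the horizontal cylinders of $Y'$. No twist is needed on $S_0$, where the derivative is diagonal.

The surface $Y_\zeta$ has integral periods, so it is a union of vertical cylinders. There are finitely many combinatorial types of such decompositions. For each type that occurs, fix one representative $Y_{\zeta_0}$ and one monotone map $Y_{\zeta_0}\to Y'$.

We map $Y_\zeta$ to its representative, affinely on each vertical saddle connection. Consider a cylinder of width $w$ and circumference $l$, whose image has circumference $l_0$. The maps on its left and right boundaries lift to increasing functions $F_0,F_1$ of the coordinate $y$. Their slopes are bounded, because the saddle connections of $Y_\zeta$ have length at least $1$. Choose the lifts so that $F_1-F_0$ is nonnegative and bounded, and then add $wl_0$ to $F_1$.

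Cut the cylinder horizontally at all break points, cut each rectangle along a diagonal, and interpolate affinely. The derivative is lower triangular, with lower left entry a value of $(F_1-F_0)/w$. It is thus nonnegative and bounded. The composition
$$\varphi_\zeta:\ Y'\longrightarrow Y_\zeta\longrightarrow Y_{\zeta_0}\longrightarrow Y',$$
extended by the identity, is a monotone map of $X'$ with derivative $O(R)$.

The mapping class of $\varphi_\zeta$ determines $\zeta$ up to boundedly many choices. Indeed, once the type is chosen, it determines the cores of the cylinders of $Y_\zeta$, and hence their circumferences $l$. The preimage of a fixed arc crossing a cylinder of $Y_{\zeta_0}$ has vertical period $-(w+O(1))\,l$. This determines each width $w$ up to a bounded error. Finally, $\zeta$ is the sum of the classes dual to the cores, weighted by the widths.

{\em The pseudo-Anosov homeomorphisms.} Put $\Psi_\zeta=\psi'\varphi_0\varphi_\zeta\varphi_0\psi$.

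A monotone map $\varphi$ supported in $Y'$ sends each inner side to a path along which $x$ and $y$ do not decrease. Such a path is homologous to a sum of sides of $Y'$: slide each crossing point to the upper or right end of the side it lies on. This sum contains an inner side. Indeed, $\varphi$ fixes the boundary sides, and the classes $\zeta$ show that no inner side is a combination of those. Hence $m(\varphi^*\xi)\ge m(\xi)$, and the same is clear for $\psi$.

For $K_0$ large, (\ref{mix}) now gives $m(\Psi_\zeta^*\xi)\ge M(D^*\xi)$. On the sides that are not inside $Y$, both classes equal $\xi$. So $\Psi_\zeta^*\xi-D^*\xi\in\overline P$. The condition on $\overline Q$ follows by reflection. By Proposition \ref{engine}, $\sigma\Psi_\zeta$ gives an exceptional homeomorphism $f_\zeta$ in $\HH^{hyp}(2g-2)$, with dilatation $O(\sqrt R)$.

{\em Conjugacy classes.} Let $Z$ be the flat surface of $f_\zeta$. The pair $(Z,f_\zeta)$ depends only on the conjugacy class, up to diagonal linear maps. Pull back the squares of $X'$ by $\varphi_0\psi$ and by $\varphi_0\varphi_\zeta\varphi_0\psi$. By (\ref{nat}), we get two tilings of $Z$ by convex quadrilaterals whose sides have slopes of alternating signs. Adding diagonals makes them veering triangulations.

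Their restrictions to $Y$ determine the mapping class $\varphi_0\varphi_\zeta$, up to boundedly many labelings. By (\ref{mix}), each of the two tilings of $Y$ has a {\em scale} $\rho$, a power of $2$, such that its inner sides have heights in $[\rho/2K,\rho]$.

There are only boundedly many such tilings of subsurfaces of $Z$ with a given scale. Indeed, each inner side $e$ bounds a quadrilateral other than $S_0$, all of whose sides are inner. By (V1), the rectangle circumscribed about this quadrilateral has no zero in its interior. So $\hgt^+(e)\ge\hgt(e)+\rho/2K$. By (V4), $e$ belongs to one of the triangulations $T(t)$ with $e^t=i\rho/2K$ and $1\le i\le2K+1$.

Modulo powers of $f_\zeta$, there are $O(\log R)$ choices for the scale of the first tiling. The ratio of the second scale to the first is bounded below and is $O(R)$, which leaves $O(\log R)$ further choices. Each conjugacy class thus arises from $O(\log^2R)$ classes $\zeta$.

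We have found $\gtrsim R^d/\log^2R$ conjugacy classes with dilatation $O(\sqrt R)$. Since $2d=2g-2=h-2$, this completes the proof of Theorem \ref{count}. $\square$

\bigskip
{\Large{\bf References}}
\medskip

[Ag] I.~Agol. {\em Ideal triangulations of pseudo-Anosov mapping tori.} Contemp. Math. 560 (2011), 1--17.

[AFT] T.~Aougab, D.~Futer, S.~J.~Taylor. {\em On fixed points of pseudo-Anosov maps.} arXiv:2509.07818.

[AY] P.~Arnoux, J.-C.~Yoccoz. {\em Construction de diff\'eomorphismes pseudo-Anosov.} C. R. Acad. Sci. Paris 292 (1981), 75--78.

[BL] C.~Boissy, E.~Lanneau. {\em Rauzy induction on multi-intervals and pseudo-Anosov maps.} arXiv:2612.24147.

[DU] V.~Delecroix, C.~Ulcigrai. {\em Diagonal changes for surfaces in hyperelliptic components.} Geom. Dedicata 176 (2015), 117--174.

[EMR] A.~Eskin, M.~Mirzakhani, K.~Rafi. {\em Counting closed geodesics in strata.} Invent. Math. 215 (2019), 535--607.

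[Gu] F.~Gu\'eritaud. {\em Veering triangulations and Cannon-Thurston maps.} J. Topol. 9 (2016), 957--983.

[Jo] D.~Johnson. {\em Spin structures and quadratic forms on surfaces.} J. London Math. Soc. 22 (1980), 365--373.

[Ke] S.~Kerckhoff. {\em Simplicial systems for interval exchange maps and measured foliations.} Ergodic Theory Dynam. Systems 5 (1985), 257--271.

[KZ] M.~Kontsevich, A.~Zorich. {\em Connected components of the moduli spaces of Abelian differentials with prescribed singularities.} Invent. Math. 153 (2003), 631--678.

[La] E.~Lanneau. {\em An infinite sequence of fixed point free pseudo-Anosov homeomorphisms on a genus two surface.} Contemp. Math. 532 (2010).

[Lo] J.~Los. {\em Infinite sequence of fixed point free pseudo-Anosov homeomorphisms.} arXiv:0806.4027.

[MMY] S.~Marmi, P.~Moussa, J.-C.~Yoccoz. {\em The cohomological equation for Roth-type interval exchange maps.} J. Amer. Math. Soc. 18 (2005), 823--872.

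[MT] Y.~Minsky, S.~J.~Taylor. {\em Fibered faces, veering triangulations, and the arc complex.} Geom. Funct. Anal. 27 (2017), 1450--1496.

[Pe] R.~Penner. {\em A construction of pseudo-Anosov homeomorphisms.} Trans. Amer. Math. Soc. 310 (1988), 179--197.

[Ve] W.~Veech. {\em Gauss measures for transformations on the space of interval exchange maps.} Ann. of Math. 115 (1982), 201--242.

[Zo] A.~Zorich. {\em Explicit Jenkins-Strebel representatives of all strata of Abelian and quadratic differentials.} J. Mod. Dyn. 2 (2008), 139--185.

\end{document}
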